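\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\bits}{\{0,1\}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\fld}[1]{\mathsf{#1}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\ghltl}{GHyLTL$_{\mathrm{S+C}}$}

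\title{The Complexity of Satisfiability for Asynchronous HyperLTL\\
with Universal and Alternating Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the complexity of satisfiability for asynchronous HyperLTL, which
quantifies over traces and over trajectories, schedules that set the relative
speed of the traces. For one universally quantified trajectory, the problem was
known to be $\Sigma^1_1$-hard and in $\Sigma^1_2$. We prove that it is
$\Sigma^1_2$-complete, and obtain the same result for the fixpoint
logic~$H_\mu$.

Each further alternation of trajectory quantifiers costs exactly one level of
the analytical hierarchy, and unrestricted satisfiability is equivalent to truth
in second-order arithmetic. In fact, we classify every quantifier prefix with at
least two trace quantifiers. All lower bounds hold with two trace variables,
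without the next operator, and for models consisting of a single trace.
\end{abstract}

\section{Introduction}

Many security requirements compare several executions of a system. Such
requirements are called hyperproperties~\cite{CS10}, and the standard language
for them is HyperLTL~\cite{CFKMRS14}, in which an LTL formula is preceded by
quantifiers over traces. The quantified traces are read in lockstep. This is too
rigid when two executions produce the same observations at different speeds, and
several logics have been designed to lift the restriction.
\begin{itemize}
\item Asynchronous HyperLTL (AHLTL)~\cite{BCBFS21} quantifies, after the traces,
a \emph{trajectory}, which says at each step which traces move. The quantifier
is either existential~($\E$) or universal~($\A$).
\item Hsu et al.~\cite{HBFS23} allow a sequence of trajectory quantifiers, in
order to deal with several independent sources of nondeterminism.
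\item The fixpoint logic $H_\mu$~\cite{GMO21} has a separate next operator for
each trace. It subsumes AHLTL with one trajectory~\cite{BPS22}.
\item Other logics let the formula determine the speed of the traces, by means
of stuttering or contexts~\cite{BPS21}. They are unified in
\ghltl~\cite{BBST24}.
\end{itemize}
For example, the sentence
\[
\forall x.\,\forall y.\,\A\tau.\,\E\tau'.\
\G(i_{x,\tau}\leftrightarrow i_{y,\tau})\rightarrow
\G(o_{x,\tau'}\leftrightarrow o_{y,\tau'})
\]
says that whenever the inputs of two traces can be aligned, so can their
outputs.

Satisfiability is highly undecidable for all these logics, as it is already
$\Sigma^1_1$-complete for HyperLTL~\cite{FKTZ21}. The question is whether
asynchrony makes it any harder. Regaud and Zimmermann~\cite{RZ26} recently
studied AHLTL with one trajectory. They showed that model-checking and
finite-state satisfiability are equivalent to truth in second-order arithmetic,
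and that satisfiability is $\Sigma^1_1$-complete for an existential trajectory.
For a universal trajectory, they left a gap between $\Sigma^1_1$-hardness and
membership in $\Sigma^1_2$. They also stated the expectation that several
trajectory quantifiers increase the complexity of satisfiability, and named the
remaining asynchronous logics, among them $H_\mu$, as future work.

\subsection*{Our Contributions}

First, we close the gap: satisfiability with one universal trajectory is
$\Sigma^1_2$-complete. So, asynchrony does make satisfiability harder.

Then, we confirm the expectation on several trajectories and find the exact
complexity of each prefix with at least two trace quantifiers. Let the
\emph{rank} of a sequence~$v$ of trajectory quantifiers be the number of
quantifier blocks of $\E v$. For instance, $\E$ has rank one, $\A$ and $\E\A$
have rank two, and $\A\E$ has rank three. Satisfiability is decidable for the
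prefixes $\exists\cdots\exists\,\E$. For every other prefix it is
$\Sigma^1_k$-complete, where $k$ is the rank, whatever the trace quantifiers
are.

Finally, we show that satisfiability of $H_\mu$ over sets of traces is
$\Sigma^1_2$-complete, that expressiveness grows strictly with the rank, and
that $H_\mu$ does not subsume the trajectory prefix~$\A\E$.
Table~\ref{tab:results} compares the bounds with the earlier ones.

\begin{table}[t]
\centering
\caption{The complexity of satisfiability, with arbitrary trace quantifiers.
Previous bounds are from, or follow directly from,
\cite{FKTZ21,BPS22,RZ26}.}
\label{tab:results}
\smallskip
\small
\begin{tabular}{lll}
\toprule
Logic & Previous bounds & This paper\\
\midrule
AHLTL, one trajectory, $\A$ & $\Sigma^1_1$-hard, in $\Sigma^1_2$
  & $\Sigma^1_2$-complete (Cor.~\ref{cor:main})\\
AHLTL, trajectory prefix of rank $k\ge2$ & $\Sigma^1_1$-hard
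  & $\Sigma^1_k$-complete (Thm.~\ref{thm:main})\\
AHLTL, all trajectory prefixes & $\Sigma^1_1$-hard
  & second-order arithmetic (Cor.~\ref{cor:main})\\
$H_\mu$ & $\Sigma^1_1$-hard & $\Sigma^1_2$-complete (Thm.~\ref{thm:hmu})\\
\bottomrule
\end{tabular}
\end{table}

Trace quantifiers are of no help for these lower bounds. Satisfiable sentences
have countable models, so trace quantifiers behave like number quantifiers, and
all set quantifiers but the first have to be simulated by trajectories. However,
a trajectory cannot write on a trace, and it cannot make an earlier trajectory
wait while it computes. Our solution is to precompute. We force the traces to
list, level by level, the nodes of a computably labeled binary tree. The first
universal trajectory serves as a clock, the outer trajectories announce bits,
and the last trajectory follows the corresponding branch in real time. It stores
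the current node in its position and reaches a child by changing its speed once.

The closest earlier work is by Finkel, who proved that universality of two-tape
B\"uchi automata is $\Pi^1_2$-complete~\cite{Fin09}. This is the
automata-theoretic counterpart of our result for the prefix $\exists\exists\A$.
Unlike such an automaton, a formula has no hidden states and does not see the
moves of its heads, so we give a direct proof, which also covers alternation.
The idea of keeping a number in the offset of two heads that read blocks of
growing length is Finkel's~\cite{Fin06}. At rank one, Bozzelli, Peron, and
S\'anchez~\cite{BPS22} showed that the existence of a single-trace model is
$\Sigma^1_1$-hard. There, we only add the classification of the prefixes.

\section{Preliminaries}

Positions of words are numbered from $0$, and $w(i)$ is the letter of $w$ at
position~$i$. A trace is an infinite word over $2^{\mathrm{AP}}$, where
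$\mathrm{AP}$ is a countable set of propositions. We use LTL with the operators
$\mathbf X$ and $\mathbf U$ and the abbreviations $\mathbf F$ and $\mathbf G$.
A formula is \emph{next-free} if it does not contain $\mathbf X$.

\subsection{Asynchronous HyperLTL}

An AHLTL sentence has the form
\[
\phi=Q_1x_1.\cdots Q_mx_m.\ \R_1\tau_1.\cdots\R_n\tau_n.\ \psi,
\]
where $m,n\ge1$, $Q_i\in\{\exists,\forall\}$, $\R_j\in\{\E,\A\}$, and $\psi$ is
an LTL formula over atoms~$p_{x_i,\tau_j}$ with $p\in\mathrm{AP}$. We call
$u=Q_1\cdots Q_m$ its \emph{trace prefix}, $v=\R_1\cdots\R_n$ its
\emph{trajectory prefix}, and $\R_1\tau_1.\cdots\R_n\tau_n.\,\psi$ its
\emph{body}. The rank of $\phi$ is $\rank(v)$, the number of maximal blocks of
equal letters in $\E v$. A pair $(x_i,\tau_j)$ is a \emph{head}.

Let $V$ be the set of trace variables occurring in $\psi$. A trajectory is an
infinite word~$t$ over $2^V$. It is \emph{busy} if no $t(k)$ is empty, and
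\emph{fair} if each $x\in V$ belongs to infinitely many $t(k)$. The literature
requires trajectories to be busy~\cite{RZ26}, fair~\cite{HBFS23}, or
both~\cite{BPS22}. We fix any one of these three conventions and call the
trajectories it allows \emph{admissible}. All results hold for each of them.

Assign a trace~$\sigma_i$ to each $x_i$ and a trajectory~$t_j$ to each $\tau_j$.
At time~$k$, the head $(x_i,\tau_j)$ is at position
$|\{k'<k\mid x_i\in t_j(k')\}|$ of $\sigma_i$, and $p_{x_i,\tau_j}$ holds if $p$
holds at that position. The formula~$\psi$ is evaluated at time~$0$. Trajectory
quantifiers range over admissible trajectories, which defines
$(\sigma_1,\dots,\sigma_m)\models\beta$ for a body~$\beta$. A \emph{model} of
$\phi$ is a nonempty set~$L$ of traces such that $\phi$ holds when the trace
quantifiers range over $L$. We write $\Sat(u,v)$ for the set of sentences with
prefixes $u$ and $v$ that have a model.

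The logic of~\cite{RZ26} is the case $n=1$ with busy trajectories. The logic
of~\cite{HBFS23} has fair trajectories and no next operator, which is why we
make our lower bounds next-free.

\begin{rem}\label{rem:vacuous}
Quantifying a variable that does not occur in $\psi$ does not change the models
of a sentence. Hence, a lower bound for $\Sat(u,v)$ carries over to
$\Sat(u',v')$ whenever $u$ and $v$ are subsequences of $u'$ and $v'$.
\end{rem}

\subsection{Stuttering}

We encode a finite alphabet~$\Sigma$ by a surjection from the valuations of
finitely many propositions onto $\Sigma$, and then regard traces as words over
$\Sigma$. For a head~$\eta$ and $a\in\Sigma$, the Boolean formula~$a_\eta$ says
that $\eta$ reads $a$. Similarly, $[\pi]_\eta$ says that the letter read by
$\eta$ has the property~$\pi$.

A word $\sigma\in\Sigma^\omega$ is \emph{live} if it is not eventually constant.
It then splits into maximal constant infixes, its \emph{plateaus}, which we
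number from $0$. The \emph{reduct} $\red(\sigma)$ has one letter per plateau,
and $\sigma$ is \emph{stutter-free} if $\sigma=\red(\sigma)$. The \emph{index}
of a head on $\sigma$ is the number of the plateau it is in. The head
\emph{advances} in a step if its index increases, that is, if the letter it
reads changes. Next-free formulas cannot observe any other moves.

We use three next-free formulas. The first is
$\fm{live}_\eta=\bigwedge_{a\in\Sigma}\G\F\neg a_\eta$. It holds if and only if
the trace of $\eta$ is live and $\eta$ moves infinitely often.

The second is due to Peled and Wilke~\cite{PW97}. For an LTL formula~$\lambda$
over $\Sigma$, let $\lambda_\eta$ be obtained by evaluating all atoms at $\eta$
and by replacing, inductively, $\X\xi$ with
$\bigvee_{a}\bigl(a_\eta\wedge(a_\eta\U(\neg a_\eta\wedge\xi))\bigr)$. If $\eta$
reads $\sigma$ and $\fm{live}_\eta$ holds, then $\lambda_\eta$ holds if and only
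if $\red(\sigma)\models\lambda$.

For the third, a \emph{rule} for two heads $\eta,\eta'$ is a function~$\rho$
from $\Sigma\times\Sigma$ to the nonempty subsets of $\{\eta,\eta'\}$. Let
\[
\fm{step}_\rho=\bigvee_{a,a'\in\Sigma}
\Bigl(a_\eta\wedge a'_{\eta'}\wedge
\bigl((a_\eta\wedge a'_{\eta'})\U(\pm a_\eta\wedge\pm a'_{\eta'})\bigr)\Bigr),
\]
where a formula marked $\pm$ is negated exactly if its head is in $\rho(a,a')$.
When the heads read $(a,a')$, this says that one of them advances eventually,
and that exactly the heads in $\rho(a,a')$ advance in the first such step.

\subsection{The Analytical Hierarchy}

We identify subsets of $\nats$ with words in $\bits^\omega$. A relation is
$\Sigma^1_k$ (respectively $\Pi^1_k$) if it is defined by $k$ alternating blocks
of set quantifiers, the first one existential (universal), followed by a formula
of first-order arithmetic. The class $\Sigma^1_k$ is closed under number
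quantifiers and existential set quantifiers, and it does not contain $\Pi^1_k$.
All our reductions are computable many-one reductions. See~\cite{Rog87} for
background.

For $\alpha_0,\dots,\alpha_n\in\bits^\omega$, the word
$\langle\alpha_0,\dots,\alpha_n\rangle$ has the letter $\alpha_j(i)$ at position
$(n+1)i+j$. For $C\subseteq\bits^*$, let $\Inf(C)$ be the set of infinite words
with infinitely many prefixes in $C$. For $n\ge1$, let $P_n(C)$ be the set of
all $\alpha_0$ such that
\begin{align*}
\forall\alpha_1\,\exists\alpha_2\cdots\exists\alpha_n.\
&\langle\alpha_0,\dots,\alpha_n\rangle\in\Inf(C) &&\text{if $n$ is even,}\\
\forall\alpha_1\,\exists\alpha_2\cdots\forall\alpha_n.\
&\langle\alpha_0,\dots,\alpha_n\rangle\notin\Inf(C) &&\text{if $n$ is odd.}
\end{align*}
The sets $\Inf(C)$ with decidable $C$ are, effectively, the $\Pi^0_2$ subsets of
$\bits^\omega$. So, the normal form theorem for set
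quantifiers~\cite[Chapter~16]{Rog87} reads as follows.

\begin{fact}\label{fact:nf}
From $n\ge1$ and a $\Pi^1_n$ definition of a set $P\subseteq\bits^\omega$, one
can compute a decision procedure for a set~$C$ with $P=P_n(C)$. In particular,
from a $\Sigma^1_{n+1}$ sentence one can compute a decision procedure for a
set~$C$ such that the sentence is true if and only if $P_n(C)\neq\emptyset$.
\end{fact}

\section{Upper Bounds for AHLTL Satisfiability}

In this section, we prove the upper bounds. The argument via countable models is
known from HyperLTL~\cite{FZ17,FKTZ21} and from AHLTL with one
trajectory~\cite{RZ26}. We state it for arbitrary bodies, since we also need it
for $H_\mu$.

\begin{lem}\label{lem:countable}
Let $k\ge1$, and consider a decidable class of sentences
$Q_1x_1.\cdots Q_mx_m.\,\beta$ for which
$(\sigma_1,\dots,\sigma_m)\models\beta$ is a $\Sigma^1_k$ relation of $\beta$
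and the traces. Then, satisfiability for this class is in $\Sigma^1_k$.
\end{lem}

\begin{proof}
Given a model, choose Skolem functions for the existential trace variables and
close one of its traces under them. The result is a countable model. Hence, a
sentence is satisfiable if and only if there are a sequence
$(\sigma_i)_{i\in\nats}$ of traces and Skolem functions on $\nats$ such that
$(\sigma_{i_1},\dots,\sigma_{i_m})\models\beta$ for all $(i_1,\dots,i_m)$
consistent with these functions. This prefixes a $\Sigma^1_k$ relation with
existential set quantifiers and a number quantifier.
\end{proof}

\begin{lem}\label{lem:upper}
For bodies~$\beta$ of rank~$k$, the relation
$(\sigma_1,\dots,\sigma_m)\models\beta$ is $\Sigma^1_k$. Hence, satisfiability
of sentences of rank~$k$ is in $\Sigma^1_k$, by a definition computable
from~$k$.
\end{lem}

\begin{proof}
Admissibility is an arithmetical property of a trajectory. The word on which
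$\psi$ is evaluated is computable from the traces and the trajectories. As
$\psi$ translates effectively into a deterministic parity automaton, its truth
on that word is arithmetical, uniformly in $\psi$. Each block of trajectory
quantifiers is a set quantifier. So, the relation is $\Sigma^1_k$ if the prefix
starts with $\E$, and $\Pi^1_{k-1}$ if it starts with $\A$. Now apply
Lemma~\ref{lem:countable}.
\end{proof}

\begin{lem}\label{lem:decidable}
$\Sat(\exists^m,\E)$ is decidable.
\end{lem}

\begin{proof}
Add a proposition $\fm{move}_x$ for each $x\in V$. Consider the LTL formula
stating that $\psi$ holds, that the new propositions describe an admissible
trajectory, and that the atoms of $x$ keep their values in each step without
$\fm{move}_x$. Traces and a trajectory satisfying $\psi$ yield a model of this
formula. Conversely, a model yields a trajectory and, for each $x$, the letters
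at the positions visited by the only head on $x$. Unvisited positions can be
filled arbitrarily. So, the problem reduces to LTL satisfiability.
\end{proof}

\section{Satisfiability with Existential Trajectories}
\label{sec:exists}

In this section, we show how a trajectory checks the run of a Turing machine.
This settles rank one and prepares the higher ranks. From now on, our formulas
use the trace variables $x$ and $y$, which are assigned the traces $\sigma$ and
$\sigma'$.

A \emph{coding} is a map $g\colon\Sigma\to\Lambda\cup\{\epsilon\}$ for some
alphabet~$\Lambda$, extended to words letter by letter. Two codings $g,h$ define
the following rule for the heads $\eta=(x,\tau)$ and $\eta'=(y,\tau)$:
\[
\rho(a,a')=\begin{cases}
\{\eta\} & \text{if } g(a)=\epsilon,\\
\{\eta'\} & \text{if } g(a)\neq\epsilon \text{ and } h(a')=\epsilon,\\
\{\eta,\eta'\} & \text{otherwise.}
\end{cases}
\]
Let $\fm{follow}_{g,h}(\tau)=\G\fm{step}_\rho$, and let
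$\fm{match}_{g,h}(\tau)=\G\bigwedge\neg(a_\eta\wedge a'_{\eta'})$, where the
conjunction ranges over all $a,a'$ such that $g(a)$ and $h(a')$ are distinct
letters of $\Lambda$.

\begin{lem}\label{lem:compare}
Let $\sigma$ and $\sigma'$ be live, and let $g(\red(\sigma))$ and
$h(\red(\sigma'))$ be infinite.
\begin{enumerate}
\item Some busy and fair trajectory satisfies $\fm{follow}_{g,h}$.
\item A trajectory satisfying $\fm{follow}_{g,h}$ satisfies $\fm{match}_{g,h}$
if and only if $g(\red(\sigma))=h(\red(\sigma'))$.
\end{enumerate}
\end{lem}

\begin{proof}
Starting at $(0,0)$, the rule generates a sequence of pairs of positions in the
two reducts. For each $i$, this sequence contains the pair of the positions of
the $i$-th unerased letters. These are the only pairs in it at which neither
letter is erased. A trajectory satisfies $\fm{follow}_{g,h}$ exactly if the
indices of its heads run through this sequence, which proves the second claim.
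For the first, handle each pair as follows: bring the heads selected by the rule
to the last positions of their plateaus, one after the other, and then move them
simultaneously.
\end{proof}

So, the equation $g(\red(\sigma))=h(\red(\sigma'))$ is expressed both by
$\E\tau.\,\fm{follow}_{g,h}\wedge\fm{match}_{g,h}$ and by
$\A\tau.\,\fm{follow}_{g,h}\rightarrow\fm{match}_{g,h}$. As in the classical
reduction to Post's correspondence problem, one such equation suffices to check
a computation.

Let $M$ be a Turing machine that starts on a blank two-way infinite tape, never
halts, and consumes one \emph{choice bit} per step to select its transition. Let
$\Gamma$ consist of the tape symbols and the pairs of a state and a tape symbol.
We write the configuration after $i$ steps as the word over $\Gamma$ describing
the cells $-i,\dots,i$. For $b\in\bits$, let
$f_b\colon(\Gamma\cup\{\bot\})^3\to\Gamma$ give the new content of a cell under
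choice~$b$, from the old contents of that cell and its two neighbors. Here,
$\bot$ is a padding symbol that is treated as a blank, and $f_b$ is arbitrary on
triples with several states. For $c\in\Gamma^+$, the word $\bot\bot c\bot\bot$
has $|c|+2$ infixes of length three, the \emph{windows} of $c$. Applying $f_b$
to them yields a word $f_b(c)$. If $c$ is a configuration, this is its successor
under choice~$b$.

Let $\Omega=(\Gamma\cup\{\bot\})^3\times\{0,1,*\}\times\bits$, and let
$[c,e,b]\in\Omega^+$ be the list of the windows of $c$, each annotated with
$(e,b)$. A word over $\Omega$ is \emph{well-formed} if it has the form
\[
[c_0,*,b_0]\,[c_1,b_0,b_1]\,[c_2,b_1,b_2]\cdots,
\]
where $c_0$ is the initial configuration and the other $c_i\in\Gamma^+$ are
arbitrary. It \emph{encodes a run} if moreover $c_{i+1}=f_{b_i}(c_i)$ for
all~$i$. Well-formedness restricts the first two letters and the pairs of
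adjacent letters, and it asks for infinitely many windows ending in $\bot\bot$.
Thus, it is defined by an LTL formula~$\fm{wf}$.

We define two codings from $\Omega$ to $(\Gamma\times\bits^2)\cup\{\epsilon\}$.
For $a=((l,m,r),e,b)$, let
\begin{itemize}
\item $g(a)=\epsilon$ if $m=\bot$ or $e=*$, and otherwise $g(a)=(m,\kappa,e)$,
where $\kappa=1$ exactly if $r=\bot$;
\item $h(a)=(f_b(l,m,r),\kappa,b)$, where $\kappa=1$ exactly if $m=r=\bot$.
\end{itemize}
On a well-formed word, $g$ lists $c_1,c_2,\dots$ and $h$ lists
$f_{b_0}(c_0),f_{b_1}(c_1),\dots$. In both lists, the entries are annotated with
$b_0,b_1,\dots$, and $\kappa$ marks the last letter of each entry. Hence, for
well-formed words $z$ and $z'$ with parameters $c_i,b_i$ and $c_i',b_i'$,
\begin{equation}\label{eq:run}
g(z)=h(z')\quad\text{if and only if}\quad
b_i=b'_i\text{ and }c_{i+1}=f_{b_i}(c'_i)\text{ for all }i.
\end{equation}
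In particular, $g(z)=h(z)$ if and only if $z$ encodes a run. When $\Omega$ is
one component of $\Sigma$, we apply $\fm{wf}$, $g$, and $h$ to that component.

\begin{lem}\label{lem:rankone}
The problems $\Sat(\forall\exists,\E)$, $\Sat(\exists\forall,\E)$,
$\Sat(\forall\forall,\E)$, and $\Sat(\exists\exists,\E\E)$ are
$\Sigma^1_1$-hard. The reductions produce next-free sentences that have a
single-trace model whenever they are satisfiable.
\end{lem}

\begin{proof}
Call a run of $M$ \emph{recurrent} if it visits a designated state~$q$
infinitely often. The existence of a recurrent run is
$\Sigma^1_1$-complete~\cite{Har86}. Let $\Sigma=\bits\times\Omega$ and
\begin{align*}
\theta(\tau)={}&\fm{live}_{x,\tau}\wedge\fm{live}_{y,\tau}\wedge
\fm{wf}_{x,\tau}\wedge\fm{wf}_{y,\tau}\wedge
\fm{follow}_{g,h}(\tau)\wedge\fm{match}_{g,h}(\tau)\wedge{}\\
&\G\F[\text{the window contains }q]_{x,\tau}.
\end{align*}
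By Lemma~\ref{lem:compare}, $(\sigma,\sigma')\models\E\tau.\,\theta$ if and only
if both traces are live, their reducts are well-formed,
$g(\red(\sigma))=h(\red(\sigma'))$, and $q$ occurs infinitely often in $\sigma$.
For the first three problems, we use the body $\E\tau.\,\theta(\tau)$. For the
last one, we use
\[
\E\tau.\,\E\tau'.\ \theta(\tau)\wedge
\fm{follow}_{\mathrm{id},\mathrm{id}}(\tau')\wedge
\fm{match}_{\mathrm{id},\mathrm{id}}(\tau').
\]
In all cases, $x$ is quantified before $y$.

If $M$ has a recurrent run, encode it and let the first component alternate.
This trace is stutter-free and forms a model of all four sentences.

Conversely, assume that one of the sentences is satisfiable. Then, there is a
nonempty set~$L$ such that each $\sigma\in L$ has some $\sigma'\in L$ with
$(\sigma,\sigma')\models\E\tau.\,\theta$. For $\forall\exists$, take the model.
In the other cases, some $\sigma$ satisfies
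$(\sigma,\sigma)\models\E\tau.\,\theta$, and we take $L=\{\sigma\}$. For
$\exists\exists$, this holds because the two witnesses have the same reduct.

We show by induction on $i$, for all $\sigma\in L$ at once, that the word $c_i$
of $\red(\sigma)$ is the configuration reached by $M$ in $i$ steps under the
choice bits of $\red(\sigma)$. For $i=0$, this is part of well-formedness. For
the step, apply the hypothesis to the partner~$\sigma'$ of $\sigma$ and
use~\eqref{eq:run}. So, the reduct of each trace in $L$ encodes a recurrent run.
\end{proof}

\section{Satisfiability with Universal and Alternating Trajectories}
\label{sec:alternating}

In this section, we prove the lower bounds for all ranks above one. Fix $n\ge1$
and a decidable set $C\subseteq\bits^*$, and let $\R_1\cdots\R_n=\A\E\A\cdots$
be the alternating prefix of length~$n$ that starts with $\A$. Its rank is
$n+1$. We construct a body with this prefix that is satisfied by some pair of
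traces if and only if $P_n(C)$ is nonempty.

The construction is based on a computable word~$w$, whose positions we use in
two ways.
\begin{itemize}
\item As \emph{nodes of the binary tree}: position~$p$ stands for the
word~$s(p)$ such that $1s(p)$ is the binary expansion of $p+1$. Its \emph{level}
is $|s(p)|$. Level~$i$ starts at position $2^i-1$, and the child $s(p)b$ is at
position $2p+1+b$.
\item As \emph{readings of a clock}: \emph{round}~$i$ consists of the $2^{i+1}$
positions $2^{i+1}-2,\dots,2^{i+2}-3$. Every round starts at an even position
and has at least two positions.
\end{itemize}
The letter $w(p)$ has five fields:
\begin{center}
\begin{tabular}{ll}
$\fld{par}$ & $p$ modulo $2$,\\
$\fld{rnd}$ & the round of $p$ modulo $2(n+1)$,\\
$\fld{start}$ & whether $p$ is the first position of its round,\\
$\fld{lev}$ & the level of $p$ modulo $2$,\\
$\fld{acc}$ & whether $s(p)\in C$.
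\end{tabular}
\end{center}
Let $\Delta$ be the finite alphabet of these tuples. From $n$ and a decision
procedure for $C$, we can construct a machine~$M$ that ignores its choice bits
and prints $w$. By this we mean that every state has an output in
$\Delta\cup\{\epsilon\}$, and that the outputs along the run spell~$w$. Let
$\Omega$, $\fm{wf}$, $g$, and $h$ be as in Section~\ref{sec:exists} for this
machine, and let
\[
\Sigma=\Delta\times\Omega\times\bits.
\]
We call the last component the \emph{free bit}. A trace~$\sigma$ is \emph{good}
if it is live and the $\Delta$-component of its reduct is $w$. In that case, we
define $\alpha^\sigma\in\bits^\omega$ by letting $\alpha^\sigma(i)$ be the free
bit of $\red(\sigma)$ at the first position of round $(n+1)i$.

For $\alpha\in\bits^\omega$, let $\sigma_\alpha$ be the following trace. Its
first component is $w$, and its second component encodes the run of $M$ with all
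choice bits~$0$. Its free bit is $\alpha(i)$ at the first position of round
$(n+1)i$, and $0$ elsewhere. Because of the field $\fld{par}$, the trace
$\sigma_\alpha$ is stutter-free. So, it is good and
$\alpha^{\sigma_\alpha}=\alpha$.

The first step is to enforce good traces with one universal trajectory.

\begin{lem}\label{lem:good}
One can construct a next-free formula $\chi(\tau)$ such that
\begin{enumerate}
\item if $(\sigma,\sigma')\models\A\tau.\,\chi$, then $\sigma$ and $\sigma'$ are
good, and
\item $(\sigma_\alpha,\sigma_\alpha)\models\A\tau.\,\chi$ for all $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ be $\fm{live}_{x,\tau}\wedge\fm{live}_{y,\tau}$ if admissible
trajectories must be fair, and $\fm{live}_{x,\tau}\vee\fm{live}_{y,\tau}$
otherwise. Let the coding $\fm{data}$ be the projection to $\Delta$. Let the
coding $\fm{out}$ map a letter to the output of the state in the middle of its
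window, and to $\epsilon$ if there is no state there. Define
\[
\chi=\ell\wedge(\fm{live}_{x,\tau}\rightarrow\fm{wf}_{x,\tau})\wedge
\bigwedge_{(g',h')}\bigl(\fm{follow}_{g',h'}(\tau)\rightarrow
\fm{match}_{g',h'}(\tau)\bigr),
\]
where $(g',h')$ ranges over $(\mathrm{id},\mathrm{id})$, $(g,h)$, and
$(\fm{out},\fm{data})$.

Assume $(\sigma,\sigma')\models\A\tau.\,\chi$. Then, both traces are live. If
fairness is not required, this follows by considering the trajectories
$\{x\}^\omega$ and $\{y\}^\omega$. The trajectory $\{x,y\}^\omega$ shows that
$z=\red(\sigma)$ is well-formed. Now, we apply Lemma~\ref{lem:compare} three
times. The first pair of codings gives $\red(\sigma')=z$. As $z$ is well-formed,
$g(z)$ and $h(z)$ are infinite, and the second pair shows that $z$ encodes a
run. Thus, $\fm{out}(z)$ is the infinite word~$w$, and the third pair gives
$\fm{data}(z)=w$.

On $(\sigma_\alpha,\sigma_\alpha)$, every admissible trajectory satisfies
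$\ell$, since a busy trajectory moves at least one head infinitely often and a
fair one moves both infinitely often. The second conjunct holds as
$\sigma_\alpha$ is well-formed, and the others hold by Lemma~\ref{lem:compare}.
\end{proof}

The second step is to simulate the set quantifiers. A next-free formula does not
let us assume that good traces are stutter-free, and a head on a long plateau
may be unable to advance when it should. This is the reason for the asymmetry in
the next lemma, and for giving the clock to a universal quantifier.

\begin{lem}\label{lem:game}
One can construct a next-free formula~$\psi$ such that the following holds for
$\beta=\R_1\tau_1.\cdots\R_n\tau_n.\,\psi$ and all good traces $\sigma,\sigma'$.
\begin{enumerate}
\item If $(\sigma,\sigma')\models\beta$, then $\alpha^\sigma\in P_n(C)$.
\item If $\alpha^\sigma\in P_n(C)$ and $\sigma'$ is stutter-free, then
$(\sigma,\sigma')\models\beta$.
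\end{enumerate}
\end{lem}

\begin{proof}
We call $K=(x,\tau_1)$ the \emph{clock} and $W=(y,\tau_n)$ the \emph{walker}. As
the traces are good, a head with index~$p$ reads the fields of $w(p)$. Assume
for now that $\fm{live}_K$ holds. \emph{Tick}~$p$ is the step in which the clock
advances from index $p$ to $p+1$. It belongs to the round of $p$, so round~$i$
has $2^{i+1}$ ticks. A round \emph{begins} at the first time at which the index
of the clock lies in it.

\smallskip\noindent\emph{Moving to a child.}
For $b\in\bits$, define a rule for the heads $K,W$ by
\[
\rho_b(a,a')=\begin{cases}
\{K\} & \text{if } \fld{lev}(a')\equiv\fld{rnd}(a)\pmod 2
        \text{ and }\fld{par}(a)=b,\\
\{K,W\} & \text{otherwise,}
\end{cases}
\]
and let
\[
\fm{child}_b=\bigvee_{r<2(n+1)}\Bigl([\fld{rnd}=r]_K\wedge
\bigl(\fm{step}_{\rho_b}\U[\fld{rnd}\neq r]_K\bigr)\Bigr).
\]
At the beginning of a round, $\fm{child}_b$ says that throughout this round the
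walker advances only at ticks, and exactly at those prescribed by $\rho_b$.

Suppose that this holds in round~$i$, and that the walker starts the round at an
index~$p$ of level~$i$. Its distance to level $i+1$ is $d=2^{i+1}-1-p$, and
$1\le d\le 2^i$. While it is on level~$i$, it advances at every other tick: at
the first, third, \dots\ tick of the round if $b=1$, and at the second, fourth,
\dots\ tick if $b=0$. So, it enters level $i+1$ after $2d-b\le2^{i+1}$ ticks. On
that level, it advances at every tick. Fewer than $2^{i+1}$ ticks remain, so it
stays on that level and ends the round at index
\[
(2^{i+1}-1)+2^{i+1}-(2d-b)=2p+1+b.
\]
This is the child $s(p)b$. Figure~\ref{fig:round} shows round~$1$.

\begin{figure}[t]
\centering
\small
\begin{tabular}{cc|ccccc|c}
 & & \multicolumn{5}{c|}{index of the clock} & \\
old node & $b$ & 2 & 3 & 4 & 5 & 6 & new node\\
\hline
$0$ & 0 & 1 & 1 & 2 & 2 & \textbf{3} & $00$\\
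$0$ & 1 & 1 & 2 & 2 & \textbf{3} & 4 & $01$\\
$1$ & 0 & 2 & 2 & \textbf{3} & 4 & 5 & $10$\\
$1$ & 1 & 2 & \textbf{3} & 4 & 5 & 6 & $11$
\end{tabular}
\caption{The index of the walker during the four ticks of round~$1$. The walker
doubles its speed when it enters level~$2$ (bold).}
\label{fig:round}
\end{figure}

\smallskip\noindent\emph{Following a branch.}
Round~$i$ is \emph{owned} by the $j\in\{0,\dots,n\}$ with
$j\equiv i\pmod{n+1}$. For $j<n$, the direction taken in such a round is the
truth value of a formula~$B_j$ at its beginning. We let $B_0$ say that the free
bit read by the clock is $1$, and $B_j=[\fld{par}=1]_{y,\tau_j}$ for
$1\le j<n$. In the rounds owned by $n$, either direction may be taken. Formally,
\begin{align*}
\fm{play}={}&(\fm{child}_0\vee\fm{child}_1)\wedge{}\\
&\bigwedge_{j<n}\Bigl([\fld{rnd}\equiv j\ (\mathrm{mod}\ n+1)]_K\rightarrow
\bigl((B_j\wedge\fm{child}_1)\vee(\neg B_j\wedge\fm{child}_0)\bigr)\Bigr),\\
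\fm{walk}={}&\fm{play}\wedge\G\Bigl(\neg[\fld{start}]_K\rightarrow
\bigl((\neg[\fld{start}]_K)\U([\fld{start}]_K\wedge\fm{play})\bigr)\Bigr),\\
\fm{win}={}&\fm{walk}\wedge\G\F([\fld{start}]_K\wedge[\fld{acc}]_W).
\end{align*}
Since rounds have at least two positions, $\fm{walk}$ says that $\fm{play}$
holds at the beginning of each round. Finally, let
\[
\psi=\begin{cases}
\fm{live}_K\rightarrow\fm{win} & \text{if $n$ is even, i.e., } \R_n=\E,\\
\fm{live}_K\rightarrow\neg\fm{win} & \text{if $n$ is odd, i.e., } \R_n=\A.
\end{cases}
\]

Consider trajectories $t_1,\dots,t_n$ that satisfy $\fm{live}_K$. For $j<n$, let
$\alpha_j(i)$ be the value of $B_j$ at the beginning of round $(n+1)i+j$. Then,
$\alpha_0=\alpha^\sigma$. For $1\le j<n$, the word~$\alpha_j$ is determined by
$t_1$ and $t_j$, and we say that $t_j$ \emph{announces} it. The formula
$\fm{walk}$ holds if and only if there is an $\alpha_n$ such that, for
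$\gamma=\langle\alpha_0,\dots,\alpha_n\rangle$, the walker obeys
$\rho_{\gamma(i)}$ in each round~$i$. The walker starts at the root. So, by
induction, it is then at the node $\gamma(0)\cdots\gamma(i-1)$ whenever the
clock is at the first index of round~$i$. Consequently,
\begin{equation}\label{eq:win}
\begin{minipage}{.85\textwidth}
$\fm{win}$ holds if and only if there is an $\alpha_n$ such that
$\gamma=\langle\alpha_0,\dots,\alpha_n\rangle$ is in $\Inf(C)$ and the walker
obeys $\rho_{\gamma(i)}$ in each round~$i$.
\end{minipage}
\end{equation}
For given $\gamma$, obeying these rules means advancing exactly at the ticks in
a certain infinite set~$T_\gamma$.

\smallskip\noindent\emph{Keeping up with the clock.}
Call $t_1$ \emph{slow} if it satisfies $\fm{live}_K$ and if, for each $p$, the
number of times at which the clock has index~$p$ is at least the length of each
of the plateaus $0,\dots,p$ of $\sigma'$. If $\sigma'$ is stutter-free, every
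$t_1$ satisfying $\fm{live}_K$ is slow.

Let $t_1$ be slow and let $T$ be an infinite set of ticks. Then, a head on
$\sigma'$ can be scheduled to advance exactly at the ticks in $T$. Indeed, we
maintain that when the clock reaches index~$p$, the head is at the first
position of one of the plateaus $0,\dots,p$, say of length~$e$. If tick~$p$ is
in $T$, the head moves in the $e$ consecutive steps that end with this tick,
which is possible by slowness. Otherwise, it rests. If this head is
$(y,\tau_j)$ with $j\ge2$, we let $(x,\tau_j)$, which does not occur in $\psi$,
move in every step. The resulting trajectory is busy and fair.

\smallskip\noindent\emph{The case $n=1$.}
Here, $\beta$ fails if and only if some admissible $t_1$ satisfies
$\fm{live}_K\wedge\fm{win}$. By~\eqref{eq:win}, this implies that
$\gamma=\langle\alpha^\sigma,\alpha_1\rangle\in\Inf(C)$ for some $\alpha_1$.
Conversely, given such a $\gamma$, schedule the clock with enough pauses to be
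slow, and schedule the walker to advance exactly at the ticks in $T_\gamma$.
This trajectory is fair and satisfies $\fm{live}_K\wedge\fm{win}$. Deleting its
empty steps makes it busy and does not affect next-free formulas. Hence, $\beta$
holds if and only if $\alpha^\sigma\in P_1(C)$.

\smallskip\noindent\emph{The case $n\ge2$.}
Fix a slow $t_1$. For $2\le j<n$, every word in $\bits^\omega$ is announced by
some admissible~$t_j$. To see this, let $(y,\tau_j)$ advance at one or at two
ticks of each round, according to the parity it has to show when the next round
begins. Round~$0$ is not owned by $j$, so the initial parity does not matter.
Moreover, for every $\gamma$, some admissible $t_n$ lets the walker advance
exactly at the ticks in $T_\gamma$. So, by~\eqref{eq:win}, for all
$t_2,\dots,t_{n-1}$,
\[
\E\tau_n.\,\fm{win}\quad\text{holds if and only if}\quad
\exists\alpha_n.\ \langle\alpha_0,\dots,\alpha_n\rangle\in\Inf(C).
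\]
If $n$ is odd, we negate both sides. Then, we quantify over
$t_{n-1},\dots,t_2$ and use that each map $t_j\mapsto\alpha_j$ is onto. This
shows that, for slow $t_1$, the formula $\R_2\tau_2.\cdots\R_n\tau_n.\,\psi$
holds if and only if $(\alpha^\sigma,\alpha_1)$ satisfies the condition that
follows $\forall\alpha_1$ in the definition of $P_n(C)$.

This proves the second claim of the lemma: if $\sigma'$ is stutter-free, each
$t_1$ either is slow or violates $\fm{live}_K$, and in the latter case $\psi$
holds trivially. For the first claim, it remains to show that every $\alpha_1$
is announced by some slow admissible~$t_1$. We build it in phases
$p=0,1,\dots$. In phase~$p$, first move only $y$, for at least as many steps as
the longest of the plateaus $0,\dots,p$ of $\sigma'$ has positions. If $p+1$ is
the first position of round $(n+1)i+1$, continue until the field $\fld{par}$
read by $(y,\tau_1)$ equals $\alpha_1(i)$. Then, move only $x$ until the clock
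advances. This trajectory is busy, fair, and slow, and it announces~$\alpha_1$.
\end{proof}

The two formulas can share their first trajectory.

\begin{lem}\label{lem:reduction}
From $n\ge1$ and a decision procedure for $C$, one can compute a next-free
body~$\beta_{n,C}$ over the trace variables $x,y$, with the trajectory prefix
$\A\E\A\cdots$ of length~$n$, such that
\begin{enumerate}
\item $(\sigma_\alpha,\sigma_\alpha)\models\beta_{n,C}$ if and only if
$\alpha\in P_n(C)$, and
\item for all $Q,Q'\in\{\exists,\forall\}$, the sentence
$Qx.\,Q'y.\,\beta_{n,C}$ has a single-trace model if $P_n(C)\neq\emptyset$, and
no model otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta_{n,C}=\R_1\tau_1.\cdots\R_n\tau_n.\,\chi(\tau_1)\wedge\psi$, with
$\chi$ and $\psi$ from Lemmas~\ref{lem:good} and~\ref{lem:game}. The conjunct
$\chi(\tau_1)$ does not mention $\tau_2,\dots,\tau_n$, and $\R_1=\A$ distributes
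over conjunction. So, $\beta_{n,C}$ holds if and only if both $\A\tau.\,\chi$
and $\R_1\tau_1.\cdots\R_n\tau_n.\,\psi$ hold. The two lemmas now yield the
first claim. They also show that $(\sigma,\sigma')\models\beta_{n,C}$ implies
that $\sigma$ is good and $\alpha^\sigma\in P_n(C)$. Being nonempty, every model
contains such a pair of traces. Conversely, $\{\sigma_\alpha\}$ is a model for
each $\alpha\in P_n(C)$.
\end{proof}

We now have all the parts of the classification.

\begin{thm}\label{thm:main}
Let $u$ be a trace prefix of length at least two and let $v$ be a trajectory
prefix. If $u$ is purely existential and $v=\E$, then $\Sat(u,v)$ is decidable.
In all other cases, it is $\Sigma^1_{\rank(v)}$-complete. Hardness holds for
next-free sentences, and also for the existence of a single-trace model.
\end{thm}

\begin{proof}
The upper bounds are Lemmas~\ref{lem:upper} and~\ref{lem:decidable}. For the
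lower bounds, we use Remark~\ref{rem:vacuous}. Let $v$ have rank one. If $u$
contains $\forall$, then it has a subsequence $\forall\exists$,
$\exists\forall$, or $\forall\forall$. If not, then $u$ contains
$\exists\exists$ and, outside the decidable case, $v$ contains $\E\E$. In both
cases, Lemma~\ref{lem:rankone} applies. If $v$ has rank $n+1\ge2$, then
$\A\E\A\cdots$ of length~$n$ is a subsequence of $v$, and we combine
Fact~\ref{fact:nf} with Lemma~\ref{lem:reduction}.
\end{proof}

In particular, we obtain the answers to the two questions on AHLTL raised
in~\cite{RZ26}.

\begin{cor}\label{cor:main}
Satisfiability for AHLTL with one universal trajectory is
$\Sigma^1_2$-complete. Satisfiability for AHLTL with arbitrary trajectory
prefixes is many-one equivalent to truth in second-order arithmetic.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:upper} and Theorem~\ref{thm:main}.
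For the second, every sentence of second-order arithmetic can be effectively
rewritten as a $\Sigma^1_{n+1}$ sentence for some $n\ge1$, and
Fact~\ref{fact:nf} and Lemma~\ref{lem:reduction} are uniform in $n$. The
converse reduction is given by Lemma~\ref{lem:upper}.
\end{proof}

\section{$H_\mu$ Satisfiability and Expressiveness}

In this section, we draw consequences for other logics. An $H_\mu$ sentence
consists of trace quantifiers followed by a formula of the linear-time
$\mu$-calculus in which each next operator moves one trace. As for AHLTL, its
models are nonempty sets of traces. We only need two known results.
\begin{itemize}
\item The quantifier-free part of an $H_\mu$ sentence can be effectively
translated into an alternating asynchronous parity automaton that accepts the
same tuples of traces~\cite{GMO21}. This is an alternating parity automaton with
one head per trace, where the heads move to the right independently.
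\item Every AHLTL sentence with one trajectory quantifier can be effectively
translated into an $H_\mu$ sentence with the same models~\cite{BPS22}.
\end{itemize}

\begin{thm}\label{thm:hmu}
$H_\mu$ satisfiability is $\Sigma^1_2$-complete.
\end{thm}

\begin{proof}
Hardness follows from the second result and Corollary~\ref{cor:main}, applied
with the convention of~\cite{BPS22}. For the upper bound, consider the automaton
given by the first result. It accepts a tuple of traces if and only if the
verifier wins a parity game whose positions consist of a state and the positions
of the heads, and whose moves are computable from the traces. The existence of a
strategy all of whose plays satisfy the parity condition is a $\Sigma^1_2$
statement. So, Lemma~\ref{lem:countable} applies.
\end{proof}

\begin{rem}
Satisfiability for \ghltl{} is in $\Sigma^1_1$~\cite{RZ25}. Hence, neither AHLTL
with one universal trajectory nor $H_\mu$ has a computable
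satisfiability-preserving translation into \ghltl. By Lemma~\ref{lem:upper},
they have no such translation into AHLTL with only existential trajectories
either.
\end{rem}

As our reduction keeps the first set as a parameter, it also separates the
logics themselves.

\begin{thm}\label{thm:expr}
For every $k\ge2$, some next-free AHLTL sentence of rank~$k$ is not equivalent
to any sentence of smaller rank, even over single-trace models. For $k=3$, the
sentence has the trajectory prefix $\A\E$ and is not equivalent to any $H_\mu$
sentence either.
\end{thm}

\begin{proof}
Let $n=k-1$. By Fact~\ref{fact:nf}, there is a decidable $C$ such that $P_n(C)$
is not $\Sigma^1_n$. Let $\phi=\exists x.\,\exists y.\,\beta_{n,C}$. By
Lemma~\ref{lem:reduction}, $\{\sigma_\alpha\}$ is a model of $\phi$ if and only
if $\alpha\in P_n(C)$. Now, let $\phi'$ be a sentence of rank at most~$n$ with
body~$\beta'$. Then, $\{\sigma_\alpha\}$ is a model of $\phi'$ if and only if
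$(\sigma_\alpha,\dots,\sigma_\alpha)\models\beta'$. As $\sigma_\alpha$ is
computable from $\alpha$, this is a $\Sigma^1_n$ property of $\alpha$ by
Lemma~\ref{lem:upper}. So, $\phi'$ is not equivalent to $\phi$. For an $H_\mu$
sentence, the same property is $\Sigma^1_2$ by the proof of
Theorem~\ref{thm:hmu}, which settles the claim for $k=3$.
\end{proof}

\section{Conclusion}

We have shown that satisfiability is $\Sigma^1_2$-complete both for AHLTL with
one universal trajectory and for $H_\mu$, and thus strictly harder than for
HyperLTL. With several trajectories, it climbs the analytical hierarchy one
level per alternation. For prefixes with at least two trace quantifiers, the
trace prefix matters only in singling out the decidable case
$\exists\cdots\exists\,\E$.

Our classification does not cover sentences with just one trace quantifier. With
busy trajectories, these reduce to LTL. If trajectories may pause, then several
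of them provide independent heads on the one trace, and it remains to determine
the complexity of each such prefix.

\end{document}
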